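# Stable independence in abstract elementary classes without large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that an abstract elementary class with amalgamation and without the order property has a stable independence relation on its sufficiently saturated models. No tameness, shortness or categoricity is assumed. It follows that such a class is Galois-stable and is tame over its sufficiently saturated models.

## 1. Introduction

An abstract elementary class (AEC) has the *order property* if, for some α, it contains arbitrarily long sequences $(a_i)$ of α-tuples with $\mathrm{tp}(a_ia_j)\ne\mathrm{tp}(a_{j'}a_{i'})$ whenever $i<j$ and $i'<j'$. All types are Galois types.

Lieberman, Rosický and Vasey showed that a stable independence relation excludes the order property [LRV19, 9.9]. Their existence theorem [LRV19, 10.1–10.3] gives a converse on a cofinal subclass. It assumes Vopěnka's principle or, for classes with amalgamation, a strongly compact cardinal above the Löwenheim–Skolem number.

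The best ZFC results known to me need additional hypotheses.

- Boney and Grossberg [BG17] treat coheir in fully tame and short AECs. They assume its extension property, or derive it from a strongly compact cardinal.
- Vasey [Vas16b] obtains a global independence relation from categoricity, full tameness and shortness, and dense type-locality.
- Lieberman, Rosický and Vasey [LRV22, §3] obtain stable independence for Galois-stable AECs with amalgamation whose types are $(<\aleph_0)$-short.
- Even Galois stability has been deduced from failure of the order property only under tameness [Vas16a, 4.13].

The recent preprint [OAI26] develops an independence calculus in ZFC from categoricity in unboundedly many cardinals. We do not use it.

We remove the large cardinal without adding any such hypothesis.

**Main Theorem (ZFC).** *Let $K$ be an AEC with amalgamation and without the order property. There is a cardinal θ such that the class $K^*$ of $\theta^+$-saturated models has the following properties.*

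1. *Declare $A\downarrow_M B$ if, for all tuples $a\subseteq A$ and $b\subseteq B$ of length $<\theta$, the type $\mathrm{tp}(a/b)$ is realized in $M$. Then $\downarrow$ is a stable independence relation on $K^*$.*
2. *Types of length $<\theta$ over models in $K^*$ are determined by their restrictions to sets of size $<\theta$.*
3. *$K$ is Galois-stable in every cardinal $\rho=\rho^\theta$.*

The class $K^*$ is a cofinal sub-$\theta^+$-AEC of $K$. Thus, in ZFC, an AEC with amalgamation fails the order property if and only if some cofinal sub-μ-AEC has a stable independence relation.

Section 9 shows that amalgamation cannot be omitted, even under Vopěnka's principle. Our proof uses unions of arbitrary chains, and we make no claim about μ-AECs with $\mu>\aleph_0$.

The main difficulty is that an increasing union of type-preserving maps between *sets* need not preserve types. Theorem 5.1 shows that it does for suitable systems of models. Section 7 builds such systems over any saturated model.

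We draw on Morley's method, Shelah's averages [She09, V.A], and Shelah's idea of trading cardinality for dimension [She83]. The relation $\downarrow$ is the coheir relation of [MS90, BG17].

## 2. Blueprints

The class $K$ is a disjoint union of a set of AECs with joint embedding. Any sufficiently closed θ will work for all of them, so we assume joint embedding and work in a monster model $\mathfrak C$.

We write $a\equiv_D b$ for equality of types over $D$. A κ-tuple has length at most κ, and always $\kappa\ge \mathrm{LS}(K)$. All cardinal functions below are taken to be increasing.

There are at most $2^\kappa$ types of κ-tuples. The Erdős–Rado theorem therefore gives a regular cardinal $o(\kappa)>2^\kappa$ such that:

> **(OP)** For any κ-tuples $a_i,b_i$ $(i<o(\kappa))$ there are $i<j$ with $a_ib_j\equiv a_jb_i$.

A *blueprint* Ψ is a functor from finite linear orders, including the empty one, and increasing injections to $K$. It extends to all linear orders by direct limits. For $t\subseteq I$ we regard $\Psi(t)$ as a submodel of $\Psi(I)$. For finite $s$ we call the models $\Psi(t)$, $t\subseteq s$, the *faces* of $\Psi(s)$, and put
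$$\partial\Psi(s)=\bigcup_{t\subsetneq s}\Psi(t).$$

Blueprints and natural transformations form a many-sorted AEC $\mathbb BK$. The members of $\mathbb B^nK$ are the *$n$-blueprints* $\Upsilon(I_0,\dots,I_{n-1})$. Put $h(\kappa)=\beth_{(2^\kappa)^+}$.

**Lemma 2.1 (Extraction).** *Let $|\Psi|\le\kappa$, $\Lambda\ge h(\kappa)$ and $\Psi(\Lambda)\le N$. For finite $u\subseteq\Lambda$ let $y_u\subseteq N$ be a κ-tuple whose length depends only on $|u|$. Then there are $\Psi'\ge\Psi$ and tuples $y'_n\subseteq\Psi'(n)$ such that, for each $n$, some $u\in[\Lambda]^n$ satisfies*
$$(\Psi(n),(y'_v)_{v\subseteq n})\equiv(\Psi(u),(y_v)_{v\subseteq u}).$$

*Proof.* By Shelah's presentation theorem, expand $N$ so that substructures are $K$-submodels. Add an index sort Λ and functions naming the entries of $\Psi(u)$ and $y_u$. Morley's method gives an Ehrenfeucht–Mostowski template each of whose finite quantifier-free types is realized by an increasing tuple from Λ. (See [Bal09] for both results.) Let $\Psi'(n)$ be the hull of $n$ indices. ∎

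We often include in the $y_u$ the restrictions of an embedding to a directed family of submodels. The extracted restrictions again cohere, so by the chain axioms their union is an embedding. We call this *recording* the embedding.

Call Φ *Ω-homogeneous* if every extension of size $<\Omega$ of a sub-blueprint embeds into Φ over that sub-blueprint.

**Lemma 2.2.**

(a) *$\mathbb BK$ has amalgamation and joint embedding.*

(b) *Let $\Lambda\ge h(\kappa)$. Two κ-tuples have the same type in $\mathbb BK$ if and only if the arrays of all their copies indexed by Λ have the same type in $K$.*

(c) *$\mathbb BK$ does not have the order property.*

(d) *If Φ is Ω-homogeneous and $p$ is finite, then $\Phi(p+\cdot)$ is Ω-homogeneous and $\Phi(p)$ is Ω-saturated.*

*Proof.* (a) Amalgamate the values at a large Λ and record the embeddings. Joint embedding follows because Ψ contains the constant blueprint $\Psi(\emptyset)$.

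(b) Pass to sub-blueprints of size κ, and record an embedding that identifies the arrays. The converse is clear.

(c) Apply (b) and (OP).

(d) By (a), it suffices to consider an extension $\Psi'\ge\Psi(p+\cdot)$ with $\Psi\le\Phi$. For each $v\in[\Lambda]^p$, amalgamate $\Psi'(\Lambda_{>v})$ with $\Psi(\Lambda)$ over $\Psi(v+\Lambda_{>v})$. Record the image of $\Psi'(w)$ in $y_{v\cup w}$, extract, and embed the result in Φ over Ψ. For saturation, use constant blueprints. ∎

Thus every result about $K$ also applies to $\mathbb B^nK$.

Fix an Ω-homogeneous Φ, where Ω is an arbitrarily large limit cardinal closed under the cardinal functions introduced below. These functions depend only on $K$. Tuples and sub-blueprints of Φ have size $<\Omega$. Equivalence over a union of faces of Φ means equivalence over each of its subsets of size $<\Omega$.

A *box* on a finite order $s$ is a family $J=(J_k)_{k\in s}$ of nonempty well-orders. Each *cell* $j\in\prod_kJ_k$ is a copy of $s$ in $\sum_kJ_k$. For $x\subseteq\Phi(s)$, let $x^j$ be the corresponding copy of $x$, and let $x^J=(x^j)_j$. Define
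$$x\cong x'\iff x^J\equiv x'^J\text{ for every box }J.$$
The classes of $\cong$ are *strong types*, and maps preserving them are *strong*. For tuples in $\Phi(t)$, $t\subseteq s$, it does not matter whether $\cong$ is computed on $t$ or on $s$. Blueprint embeddings are strong at each level.

Put $\Psi^{[n]}(I_0,\dots,I_{n-1})=\Psi(I_0+\dots+I_{n-1})$. By Lemma 2.2(b), strong types are the $\mathbb B^nK$-types in $\Phi^{[n]}$. For κ-tuples they are decided by any box with sides at least $H(\kappa)=\sup_n h^n(\kappa)$.

**Lemma 2.3.** *There is $\lambda(\kappa)\ge\kappa$ with the following property. Let $x,x'\subseteq\Phi(n)$ be κ-tuples, let $Z$ be a union of faces, and let $\sim$ be $\equiv$ or $\cong$. If $x\sim_Dx'$ for all $D\subseteq Z$ of size at most $\lambda(\kappa)$, then $x\sim_Zx'$.*

*Proof.* Consider the isomorphism types of triples $(\Psi,x,x')$ with $|\Psi|\le\kappa$, together with a choice of faces and of $\sim$. These form a set. For each, take the least size of a distinguishing set in the chosen faces of any extension of Ψ, if there is one. Let $\lambda(\kappa)$ bound these sizes, and use the homogeneity of Φ. ∎

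## 3. Averages

An *EM-sequence* is a sequence having the type of $(x^i)_{i<\gamma}$ in $\Psi(\gamma)$, for some blueprint Ψ and some $x\subseteq\Psi(1)$. It can be prolonged to any length. Its subsequences of equal order type, finite or infinite, have the same type.

**Lemma 3.1.** *Let $\mathbf I=(b_i)$ be an EM-sequence of κ-tuples, and let $\tau(\kappa)=o(\lambda(\kappa))$.*

(a) *If $\mathbf I$ has length at least $o(\kappa)$ and $c$ is a κ-tuple, then all but fewer than $o(\kappa)$ terms have the same type $\mathrm{Av}(\mathbf I/c)$ over $c$.*

(b) *Suppose $\mathbf I$ has length at least $\tau(\kappa)$, and let $W$ consist of its first $\tau(\kappa)$ terms. The average over any set, computed in a long enough prolongation, depends only on $W$. So the averages form a global type $p$ invariant over $W$.*

(c) *In the situation of (b), let $(N_j)_{j<\gamma}$ be an increasing chain of models with $Wa_{<j}\subseteq N_j$ and $a_j\models p|N_j$. Then $(a_j)_{j<\gamma}\equiv(b_j)_{j<\gamma}$, after prolonging $\mathbf I$ if necessary.*

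*Proof.* (a) Suppose distinct types $r_1,r_2$ occur on index sets $S_1,S_2$ of order type $o=o(\kappa)$, with $\sup S_1\le\sup S_2$. For $\xi<o$, take the first ξ indices of $S_1$ followed by a tail of $S_2$. Move this subsequence to $(b_i)_{i<o}$, and let $c_\xi$ be the image of $c$. Then $b_ic_\xi$ has type $r_1$ for $i<\xi$ and type $r_2$ otherwise, contrary to (OP). The claim follows since $o$ is regular and exceeds $2^\kappa$.

(b) Take two long EM-sequences beginning with $W$, and a set $D$. Extract a blueprint from tails on which the averages over $D$ are realized. In doing so, keep $DW$ constant and record both EM models. Embed the result in Φ.

We obtain $a,b\subseteq\Phi(1)$ realizing the two averages over $D\subseteq\Phi(0)$, such that $W^\frown a^\gamma$ and $W^\frown b^\gamma$ are EM-sequences for every γ. For $D'\subseteq\Phi(0)$ of size at most $\lambda(\kappa)$, both $a$ and $b$ realize $\mathrm{Av}(W/D')$. Lemma 2.3 gives $a\equiv_Db$.

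(c) Prolong $\mathbf I$ sufficiently. We build increasing embeddings $g_j:N_j\to\mathfrak C$ fixing $W$, and increasing indices $i(j)$. Given $g_j$, choose $b_{i(j)}\models p|g_jN_j$. By invariance, $g_j\cup\{a_j\mapsto b_{i(j)}\}$ preserves types, so it extends to $N_{j+1}$. At limits the union is an embedding of a model, so it too extends. ∎

The next lemma shows that there are enough averages. Extraction controls only finite patterns, so we record extra embeddings to control the average.

**Lemma 3.2.** *There is $\nu(\kappa)$ such that, for every κ-tuple $a$, every $\nu(\kappa)$-saturated model $L$ contains an EM-sequence $\mathbf I$ of length $o(\kappa)$ with $\mathrm{Av}(\mathbf I/c)=\mathrm{tp}(a/c)$ for all κ-tuples $c\subseteq L$.*

*Proof.* All sizes below are bounded in terms of κ; let $\nu(\kappa)$ exceed them. Write $o=o(\kappa)$.

*Step 1.* There is $W\subseteq L$ of size at most $o$ such that $c\equiv_Wc'$ implies $ac\equiv ac'$, for κ-tuples $c,c'\subseteq L$.

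Otherwise choose $c_i,c'_i,a_i\subseteq L$ for $i<o$ with
$$c_i\equiv_{a_{<i}}c'_i,\qquad ac_i\not\equiv ac'_i,\qquad a_i\equiv_{c_{\le i}c'_{\le i}}a.$$
The tuples $a_i$ and $c_ic'_i$ contradict (OP).

For an arbitrary κ-tuple $c$, put $p(c)=\mathrm{tp}(ac')$, where $c'\subseteq L$ and $c'\equiv_Wc$.

*Step 2.* Call a sequence $(d_\alpha)$ *good* if, for each $c$, we have $\mathrm{tp}(d_\alpha c)=p(c)$ with fewer than $o$ exceptions. This depends only on the type of the sequence over $W$.

Suppose that $d_\alpha\equiv_{E_\alpha}a$, where the sets $E_\alpha\subseteq L$ increase, contain $Wd_{<\alpha}$, and realize all types of κ-tuples over $Wd_{<\alpha}$. Then the sequence is good. Indeed, suppose that $o$ indices are exceptional for $c$. For each of them choose $c_\alpha\subseteq E_\alpha$ realizing $\mathrm{tp}(c/Wd_{<\alpha})$. For exceptional $\alpha<\beta$ we get $\mathrm{tp}(d_\alpha c_\beta)\ne p(c)=\mathrm{tp}(d_\beta c_\alpha)$, contrary to (OP).

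*Step 3.* Let $\Lambda=h(o^+)$. Choose increasing, sufficiently saturated models $L_j\le L$ $(j<\Lambda)$ containing $W$, and tuples $a_j\subseteq L_{j+1}$ with $a_j\equiv_{L_j}a$. Choose a directed family of models $G(u)$ of size at most $o$, for finite $u\subseteq\Lambda$, such that $G(u)$ contains $W$ and the $a_i$ with $i\in u$, and $G(u)\le L_j$ when $u\subseteq j$. Let $G$ be their union.

For each $j$, successively choose embeddings $f_{j,\alpha}:G\to L_j$, $\alpha<o^+$, that preserve types over sets $E_{j,\alpha}\subseteq L_j$. These sets increase with α. They contain all $G(u)$ with $u\subseteq j$ and all earlier images, and they realize all types of κ-tuples over $W$ and the earlier images. Then:

- $f_{j,\alpha}$ fixes $W$ and each $a_i$ with $i<j$;
- for $i\ge j$, the sequence $(f_{j,\alpha}a_i)_{\alpha<o^+}$ is good, by Step 2.

Extract a blueprint, keeping $G(\emptyset)$ constant and recording $G(u)$ and $f_{j,\alpha}|G(u)$ for $j\in u$. Embed its value at $o$ into $L$ over $W$. This gives an EM-sequence $\mathbf I=(a_i^*)_{i<o}$ and embeddings $f^*_{j,\alpha}$ with the same two properties.

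*Step 4.* Fix $c\subseteq L$. For each $j<o$, goodness gives an α with $\mathrm{tp}(f^*_{j,\alpha}(a^*_i)c)=p(c)$ for all $i\in[j,o)$. Pull $c$ back to $c_j$ along an automorphism extending $f^*_{j,\alpha}$. For all sufficiently large $i<j$,
$$\mathrm{tp}(a_i^*c_j)=\mathrm{Av}(\mathbf I/c),\qquad \mathrm{tp}(a_j^*c_i)=p(c).$$
By (OP) these types are equal. ∎

## 4. Strong types and bases

For an $n$-blueprint Υ and $t\subseteq n$, let $\Upsilon\langle t\rangle$ be its value with one point in each coordinate in $t$ and no points elsewhere. Arrays and strong types make sense in $\Upsilon\langle n\rangle$.

**Proposition 4.1.** *Let $\Psi\le\Phi$ and $\Psi^{[n]}\le\Upsilon$, with $|\Upsilon|<\Omega$. There is a strong map $\Upsilon\langle n\rangle\to\Phi(n)$ that fixes $\Psi(n)$ and sends each $\Upsilon\langle t\rangle$ into $\Phi(t)$.*

*Proof.* By homogeneity it suffices to map into some extension $\Psi'$ of Ψ.

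*Claim.* Let $\Upsilon\ge\Psi^{[2]}$ be a 2-blueprint. There are $\Psi'\ge\Psi$ and maps $r:\Upsilon(v,\{j\})\to\Psi'(v\cup\{j\})$, natural in finite $v<j$, that fix Ψ and send $\Upsilon(v,\emptyset)$ into $\Psi'(v)$. Moreover, for well-orders $U<A$, the maps with $v\subseteq U$ and $j\in A$ are restrictions of a single embedding of $\Upsilon(U,A)$.

To prove this, put $\Lambda=h(|\Upsilon|+\mathrm{LS}(K))$, $\rho=\tau(\Lambda)$ and $\Lambda'=o(\rho)$. Place $\Upsilon(\Lambda',\Lambda')$ in $\mathfrak C$. We choose increasing $u_j\in\Lambda'$, $j<\Lambda$, and write $U_j=\{u_i:i<j\}$. We also choose embeddings $r_j$ of $\Upsilon(U_j,1)$, and increasing models $N_j$ of size at most ρ containing $\Upsilon(U_j,\rho)$ and the ranges of the earlier $r_i$.

At stage $j$, consider the models $\Psi(U_j\cup\{a\})$ for $a>U_j$ in $\Lambda'+\Lambda'$. They form an EM-sequence. By Lemma 3.1(a), there are $u_j$ in the first copy of $\Lambda'$ and $b$ in the second such that:

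- $\Psi(U_j\cup\{u_j\})\equiv_{N_j}\Psi(U_j\cup\{b\})$;
- $\Upsilon(U_j,\{b\})$ realizes over $N_j$ the average of $(\Upsilon(U_j,\{b'\}))_{b'}$.

Move $\Upsilon(U_j,\{b\})$ by an automorphism over $N_j$ taking $\Psi(U_j\cup\{b\})$ to $\Psi(U_j\cup\{u_j\})$. This defines $r_j$.

Fix $c<\Lambda$. By Lemma 3.1(c), the restrictions of the $r_j$, $j\ge c$, to $\Upsilon(U_c,1)$ together extend to an embedding $f_c$ of $\Upsilon(U_c,[c,\Lambda))$. Identify $u_j$ with $j$ and extract, recording the models $\Upsilon(v,\emptyset)$ and the maps $r_j$ and $f_c$. For $U<A$, use the extracted $f_{\min A}$. This proves the claim.

Now induct on $n$, for all classes at once. The cases $n\le1$ are clear. Regard an $(n+1)$-blueprint $\Upsilon\ge\Psi^{[n+1]}$ as an $n$-blueprint with values in $\mathbb BK$. Apply the induction hypothesis in $\mathbb BK$ to the blueprint $I\mapsto\Psi(I+\cdot)$. We get a 2-blueprint $\Upsilon'\ge\Psi^{[2]}$ and a map $\Upsilon\langle n+1\rangle\to\Upsilon'(n,1)$ that fixes Ψ, respects faces, and preserves the types of box arrays. Compose it with the map given by the claim. ∎

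**Lemma 4.2.**

(a) *Strong maps preserve faces and extend to any larger domain.*

(b) *Let $t\subseteq s$, and let $x\cong_{\partial\Phi(t)}x'$ in $\Phi(t)$. Then $x\cong_zx'$ for all $z\subseteq\bigcup\{\Phi(u):u\subseteq s,\ t\not\subseteq u\}$.*

*Proof.* (a) Let $x\cong x'$ lie in $\Psi\le\Phi$. There are $\Upsilon\ge\Psi^{[n]}$ and an embedding $\Psi^{[n]}\to\Upsilon$ sending $x$ to $x'$. Compose with the map of Proposition 4.1.

(b) Let $\Psi\le\Phi$ contain $x,x',z$, and fix a box $J$. Evaluating Ψ with $J_k$ in each direction $k\notin t$ gives a $|t|$-blueprint extending $\Psi^{[|t|]}$. The array of $z$ in those directions lies in its proper faces. Proposition 4.1 moves this array into $\partial\Phi(t)$ over $xx'$. ∎

A *base* for $x\subseteq\Phi(s)$ is a set $W\subseteq\partial\Phi(s)$ such that $x'\cong_Wx$ implies $x'\cong_{\partial\Phi(s)}x$. By Lemma 4.2(a), a base for $x$ is a base for its subtuples, and strong maps preserve the property of being a base.

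**Lemma 4.3 (Gluing).**

(a) *Let $x\subseteq\Phi(t)$, let $z$ be as in Lemma 4.2(b), and let a subtuple $W$ of $z$ be a base for $x$. If $z\cong z'$ and $xW\cong x'W'$, where $W'$ is the corresponding subtuple of $z'$, then $xz\cong x'z'$.*

(b) *Let $t$ range over a downward closed family of subsets of $s$. Suppose that $x_t\subseteq\Phi(t)$ has base $(x_u)_{u\subsetneq t}$, and that $(x_u)_{u\subseteq t}\cong(x'_u)_{u\subseteq t}$, for each $t$. Then $(x_t)_t\cong(x'_t)_t$.*

*Proof.* (a) Choose $x''$ with $x''z\cong x'z'$. Then $x''\subseteq\Phi(t)$ and $x''\cong_Wx$. So $x''\cong_zx$ by Lemma 4.2(b).

(b) Remove a maximal $t$, and use induction and (a). ∎

Let $x\subseteq\Psi(n)$ and $k<n$. The $n$-blueprint $\Psi(I_0+\dots+(\gamma+I_k)+\dots+I_{n-1})$ contains, for each $\alpha<\gamma$, the copy $x_\alpha$ of $x$ whose $k$-th index is α. A *γ-specialization* of $x$ in direction $k$ is a tuple $\tilde x\subseteq\Phi(n)$ with $\tilde xx\cong(x_\alpha)_{\alpha<\gamma}x$.

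Specializations exist by Proposition 4.1. Entries of $x$ in $\Phi(t)$ specialize into $\Phi(t\setminus\{k\})$. The sequence $\tilde x$, followed by the copies of $x$ in direction $k$, is an EM-sequence. This remains true if we group its terms into intervals of equal length and replace each interval by its array in the other directions. We call the resulting terms *blocks*.

**Lemma 4.4.** *There is $\beta(\kappa)$ such that every κ-tuple in any $\Phi(n)$ has a base of size at most $\beta(\kappa)$.*

*Proof.* We first make two observations about a direction $k$.

*(A) Given κ, there is γ such that κ-tuples $u,u'$ with a common γ-specialization satisfy $u\cong_cu'$ for all κ-tuples $c\subseteq\Phi(n\setminus\{k\})$.*

Let $J$ have sides $H=H(\kappa)$, and let γ consist of $o(H)$ intervals of length $H$. The blocks of the specialization are continued by blocks of copies of $u$. All the latter have type $\mathrm{tp}(u^J/c^J)$. So this type is the average over $c^J$ of the blocks of the specialization. The same holds for $u'$.

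*(B) Given κ and γ, there is $\gamma'$ such that, for κ-tuples $x,z$, every $\gamma'$-specialization $\tilde x$ of $x$ has an interval that extends to a γ-specialization of $xz$.*

Let $J$ have sides $H=H(\kappa+|\gamma|)$, and let $\gamma'$ consist of $o(H)$ intervals of length γ. Take a $\gamma'$-specialization $\tilde x_1\tilde z_1$ of $xz$. Enlarge $J_k$ to $J_k+\gamma'$. The blocks of $\tilde x$ and those of $\tilde x_1$ are both continued by the blocks of copies of $x$ in the new part. Hence they have the same average over $(xz)^J$. So some interval of $\tilde x$ is strongly equivalent over $xz$ to an interval of $\tilde x_1$. Apply Lemma 4.2(a).

For $d\subseteq n$, put $Z_d=\bigcup_{k\in d}\Phi(n\setminus\{k\})$. We show by induction on $|d|$ that each $x$ has a set $W\subseteq Z_d$, of size bounded in terms of $|x|$, such that $x'\cong_Wx$ implies $x'\cong_{Z_d}x$. For $d=\emptyset$, take $W=\emptyset$.

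To add a direction $k$, let $\kappa=\lambda(|x|+\mathrm{LS}(K))$. Take γ from (A), $\gamma'$ from (B), and a $\gamma'$-specialization $\tilde x$ of $x$. Let $W'\subseteq Z_d$ work for $x\tilde x$, and put $W=W'\cup\tilde x$.

Suppose $x'\cong_Wx$. Then $x'\tilde x\cong_{Z_d}x\tilde x$. Given a κ-tuple $z\subseteq Z_d$, use (B) to obtain a γ-specialization of $xz$ that lies in $\tilde x\cup Z_d$. It is also a specialization of $x'z$. By (A), $xz\cong_cx'z$ for every κ-tuple $c\subseteq\Phi(n\setminus\{k\})$. Lemma 2.3 completes the step. ∎

**Lemma 4.5 (Selection).** *Let $y,y'\subseteq\Phi(n)$. For a set $S$ of cells of a box $J$, let $y^{J,S}$ be the array with $y'^j$ at the cells $j\in S$ and $y^j$ elsewhere. If $y^{J,S}\equiv y^J$ for all $J$ and $S$, then $y\cong_{\partial\Phi(n)}y'$.*

*Proof.* We show by induction on $|d|$ that $y^{J,S}z^J\equiv y^Jz^J$ for all $J,S$ and all $z\subseteq Z_d$. The case $d=\emptyset$ is the hypothesis.

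Add a direction $k$ and a tuple $c\subseteq\Phi(n\setminus\{k\})$. Replace $J_k$ by a long sequence of consecutive copies of itself, obtaining a box $J'$. Let $S_\xi$ consist of the copies of $S$ in the first ξ copies of $J$. By induction, some automorphism sends $y^{J',S_\xi}z^{J'}$ to $y^{J'}z^{J'}$. Let $c_\xi$ be the image of $c^J$, and let $a_\eta$ be the η-th copy of $(yz)^J$.

Then $a_\eta c_\xi$ has the type of $y^{J,S}z^Jc^J$ when $\eta<\xi$, and that of $y^Jz^Jc^J$ otherwise. By (OP), these types agree. Finally, let $S$ consist of all cells. ∎

## 5. Continuity

Call $\Psi\le\Phi$ *self-based* if $\partial\Psi(n)$ is a base for $\Psi(n)$ for every $n$.

**Theorem 5.1.** *Let δ be a limit ordinal and let $\Psi=\bigcup_{i<\delta}\Psi_i$ be an increasing union. Suppose $\partial\Psi_{i+1}(n)$ is a base for $\Psi_i(n)$, for all $i$ and $n$. Let $f:\Psi(n)\to\Phi(n)$.*

(a) *If $f$ is strong over $\partial\Phi(n)$ on each $\Psi_i(n)$, then it is strong over $\partial\Phi(n)$. In particular, Ψ is self-based.*

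(b) *If $f$ is strong on each $\Psi_i(n)$, then it is strong.*

*Proof.* We induct on δ, for all $n$ at once. The case $n=0$ follows from the chain axioms.

(a) Fix a box $J$ and a set $S$ of cells. For finite $s\subseteq\sum J$, we build compatible maps $F_s:\Psi(s)\to\Phi(s)$ that are strong on each $\Psi_i(s)$.

On the cells in $S$, use the copy of $f$. On the other cells, and on proper subsets of cells, use the identity. These maps are compatible because $f$ fixes $\partial\Psi(n)$.

For the remaining $s$, proceed by induction on $|s|$. The maps on the proper faces give a well-defined strong map $F$ on each $\partial\Psi_i(s)$. This follows from Lemma 4.3(b) applied to $x_t=\Psi_{i+|s|-|t|}(t)$.

We define $F_s$ on $\Psi_i(s)$ by recursion on $i$, so that its union with $F|\partial\Psi_{i+1}(s)$ is strong. By Lemma 4.2(a), it suffices to see that the part defined before stage $i$, together with $F|\partial\Psi_{i+1}(s)$, is strong.

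- For $i=0$ there is nothing more to check.
- For successor $i$, this is Lemma 4.3(a).
- For limit $i<\delta$, the induction hypothesis says that $\bigcup_{j<i}\Psi_j$ is self-based and that the part already defined is strong. So Lemma 4.3(a) applies again.

Each $F_s$ is a union of embeddings of models, hence an embedding. Thus $\bigcup_sF_s$ is an embedding of the model $\Psi(\sum J)$. This verifies the hypothesis of Lemma 4.5 for $y=\Psi(n)$ and $y'=f(y)$, which proves (a).

(b) Induct on $n$. The map $f$ is strong on each proper face, and hence on $\partial\Psi(n)$ by (a) and Lemma 4.3(b). After composing with a strong map, we may assume that $f$ fixes $\partial\Psi(n)$. It is then strong over $\partial\Phi(n)$ on each $\Psi_i(n)$, and (a) applies. ∎

Fix $\theta_0>\mathrm{LS}(K)$ of cofinality ω and closed under β. Call $\Psi\le\Phi$ *closed* if it is a directed union of self-based blueprints of size at most $\theta_0$. Embeddings into Φ preserve closedness.

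**Lemma 5.2.**

(a) *A directed union of self-based blueprints is self-based. A map on its $n$-th level that is strong on each member is strong. The same holds for maps strong over $\partial\Phi(n)$.*

(b) *Every subset $Y$ of Φ, or of a closed blueprint, lies in a closed sub-blueprint of size at most $|Y|+\theta_0$.*

(c) *The union of a chain $(\Psi_i)$ of closed blueprints is closed. Each subset $Y$ of the union is covered by a chain of closed blueprints, each contained in some $\Psi_i$, of total size at most $|Y|+\theta_0$.*

*Proof.* (a) An infinite directed set is the union of a chain of smaller directed subsets. Induct on its cardinality and use Theorem 5.1.

(b) A subset of Φ of size at most $\theta_0$ is a countable union of sets of size $<\theta_0$. Adding these sets and bases in ω steps gives a self-based blueprint, by Theorem 5.1. So Φ is itself a directed union of self-based blueprints of size at most $\theta_0$. In both cases of (b), take a directed subfamily covering $Y$.

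(c) Choose at most $|Y|$ indices $i$ for which the $\Psi_i$ cover $Y$, and apply (b) successively along them. When $|Y|\le\theta_0$, the resulting union is self-based by (a). This gives closedness. ∎

## 6. Types over the boundary

In this section $n\ge1$ and $Z=\partial\Phi(n)$.

**Lemma 6.1.** *For $x,x'\subseteq\Phi(n)$, if $x\equiv_Zx'$ then $x\cong_Zx'$.*

*Proof.* Let $\cong^d$ denote equality of the types of arrays in the last $d$ directions. This is equality of types in $\mathbb B^dK$. We prove by induction on $d$ that $u\equiv_Zu'$ implies $u\cong^du'$. Applying the case $d=n$ to $xz$ and $x'z$, for $z\subseteq Z$, gives the lemma.

Write $n=k+1+d$ and $\Phi'=\Phi(k+\cdot)$. Identify $C=\Phi(n\setminus\{k\})$ with $\Phi'(d)$. On $C$, the relation $\cong^d$ is strong equivalence for $\Phi'$, which is homogeneous by Lemma 2.2(d). By induction, $uc\cong^du'c$ for all $c\subseteq C$.

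Fix γ, and take sufficiently long specializations $\tilde u,\tilde u'$ in direction $k$. They are EM-sequences in $\mathbb B^dK$. Over each subset of $C$ used below, both have as average the $\mathbb B^dK$-type of $u$. Let $p$ be the global average of $\tilde u$. It is invariant over an initial segment $W$.

We build a continuous chain of closed blueprints $\Xi_j\le\Phi'$, $j\le\gamma$, with $W\subseteq\Xi_0(d)$, and increasing strong maps $g_j:\Xi_j(d)\to C$ fixing $W$. At stage $j$, choose a term of $\tilde u'$ realizing $p$ over $\Xi_j(d)$, and a term of $\tilde u$ realizing $p$ over $g_j\Xi_j(d)$. Take both beyond all earlier choices. By invariance and Lemma 4.2(a), there is an extension $g_{j+1}$ sending the first term to the second. At limits use Lemma 5.2.

Thus subsequences of length γ of $\tilde u$ and $\tilde u'$ are $\cong^d$-equivalent. As γ was arbitrary, $u\cong^{d+1}u'$. ∎

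**Lemma 6.2.** *Let $\mathbf I\subseteq\Phi(n)$ be an EM-sequence of κ-tuples of length $o=o(\kappa)$. Some $y\subseteq\Phi(n)$ realizes $\mathrm{Av}(\mathbf I/D)$ for all $D\subseteq Z$ of size at most κ.*

*Proof.* By Lemma 2.2(d), there is $w\subseteq\Phi(n+1)$ whose copies in the last direction prolong $\mathbf I$. Let $\Psi\le\Phi$ contain $\mathbf I$ and $w$. Define an extension of $\Psi^{[n]}$ by
$$\Upsilon(J)=\Psi\Big(\sum J+\big(\prod J\big)\times o\Big),$$
with products ordered lexicographically. The model $\Upsilon\langle n\rangle=\Psi(n+o)$ contains copies $y_\alpha$ of $w$, $\alpha<o$, which prolong $\mathbf I$.

For any function $\alpha(\cdot)$ on cells, the map $j\mapsto(j,\alpha(j))$ is increasing. So the type of $(y^j_{\alpha(j)})_j$ does not depend on that function.

Move the $y_\alpha$ into $\Phi(n)$ by Proposition 4.1. By Lemma 4.5 they all have the same type over $Z$. By Lemma 3.1(a), $y_0$ is as required. ∎

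## 7. Closed blueprints over a saturated model

Fix a limit cardinal $\theta>\theta_0$ closed under all the preceding cardinal functions. It does not depend on Ω, and we take $\Omega>\theta$. *Small* now means of size $<\theta$. We write $\Psi_{\le m}$ for the restriction of Ψ to orders of size at most $m$.

**Lemma 7.1.** *Let Ψ be closed, and let $g:\Psi_{\le m}\to\Phi_{\le m}$ be natural and strong at each level. Then $g$ extends to an embedding $\Psi\to\Phi$. If $g$ fixes $\Upsilon_{\le m}$ for some closed $\Upsilon\le\Psi$, the extension can be chosen to fix Υ.*

*Proof.* By Lemma 4.3(b), $g$ induces a strong map on $\partial\Psi(m+1)$. By Lemma 4.3(a), its union with the identity on $\Upsilon(m+1)$ is strong. Extend this map to $\Psi(m+1)$ and iterate. ∎

Let $\mathcal N$ be a set-valued functor on orders of size at most $m$. Suppose each small tuple in each $\mathcal N(k)$ is labelled by a strong type from $\Phi(k)$, compatibly with reindexing.

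A *chart* $(\Psi,e)$ consists of a closed Ψ and a natural map $e:\Psi_{\le m}\to\mathcal N$ that sends each small tuple to one labelled by its strong type. A morphism of charts is a blueprint embedding that commutes with the maps to $\mathcal N$. By moving its target inside Φ, we can make any morphism an inclusion.

We call $\mathcal N$ an *$m$-frame* if:

- **(F1)** every small subset of $\mathcal N$ lies in the range of a small chart;
- **(F2)** every small chart $(\Psi,e)$ extends to every small closed $\Psi'\ge\Psi$.

**Lemma 7.2.** *In an $m$-frame:*

(a) *a small chart extends to a small chart covering any given small set;*

(b) *small charts have amalgamation;*

(c) *the union of a chain of charts, if of size $<\Omega$, is a chart.*

*Proof.* (a) Given $(\Psi,e)$, cover its range and the given set by a small chart $(\Xi,e')$. Extend $e'^{-1}e$ to $g:\Psi\to\Phi$ by Lemma 7.1. Then extend $e'$ by (F2) to a small closed blueprint containing $\Xi\cup g\Psi$.

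(b) Let $(\Psi,e)$ and $(\Xi,e')$ extend a chart on Υ. By (a), we may assume that the range of $e'$ contains that of $e$. Argue as in (a), with $g$ fixing Υ.

(c) By Lemma 5.2(c), we may assume that the union $(\Psi,e)$ is small. Cover its range by a small chart $(\Xi,e')$. The map $e'^{-1}e$ is strong on each member of the chain, hence strong by Lemma 5.2(a). ∎

A frame is *concrete* if it is a subfunctor $X$ of $\Phi_{\le m}$ with its true labels. For example, every θ-saturated $M\le\Phi(0)$ is a concrete 0-frame. Say that a small closed Ξ is *over $X$* if $\Xi_{\le m}\subseteq X$. The frame axioms and Lemmas 7.1 and 7.2(a) give:

- **(R1)** Every small subset of $X$ lies in a blueprint over $X$. This blueprint can be chosen to contain any given blueprint over $X$.
- **(R2)** If Ξ is over $X$ and $\Psi\ge\Xi$ is small and closed, then some embedding fixing Ξ maps Ψ onto a blueprint over $X$.

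Fix a concrete $m$-frame $X$. Put $n=m+1$, $Z=\partial\Phi(n)$ and $\partial X=\bigcup_{t\subsetneq n}X(t)$. Call a small tuple in $\Phi(n)$ *$X$-based* if it has a small base in $\partial X$.

**Lemma 7.3.** *If $y,y'$ are $X$-based κ-tuples, κ is small, and $y\equiv_Dy'$ for all $D\subseteq\partial X$ of size at most $\lambda(\kappa)$, then $y\cong_Zy'$.*

*Proof.* By (R1) and (R2), any $D\subseteq Z$ of that size can be moved strongly into $\partial X$ over the two bases. By Lemma 4.3(a), this move preserves its type over $y$ and its type over $y'$. So $y\equiv_Dy'$. Apply Lemmas 2.3 and 6.1. ∎

**Proposition 7.4.** *Let $N\ge\Phi(n)$ be $|\Phi|^+$-saturated. Then $X$ extends to an $n$-frame with top level $N$. Its labels refine the $K$-types in $N$, and $X$-based tuples of $\Phi(n)$ have their true labels.*

*Proof.* A *generic copy* of a small tuple $\ell\subseteq N$ is an $X$-based $\ell^*\subseteq\Phi(n)$ with $\ell^*\equiv_D\ell$ for all small $D\subseteq\partial X$. By Lemma 7.3, it is unique up to $\cong_Z$. We label ℓ by the strong type of $\ell^*$.

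*Existence of generic copies.* Fix a sufficiently large small κ, and a small $\nu\ge\nu(\kappa)+o(\kappa)+\theta_0$. Using (R1) and (R2), build a chain of length $\nu^+$ of blueprints over $X$, each of size at most $2^\nu$. We can arrange that its union Ξ has these properties:

- $L=\Xi(n)$ is $\nu(\kappa)$-saturated;
- for each EM-sequence $\mathbf I\subseteq L$ of length $o(\kappa)$, if $\mathrm{Av}(\mathbf I/D)\ne\mathrm{tp}(\ell/D)$ for some κ-tuple $D\subseteq\partial X$, then some such $D$ lies in $L$.

Lemma 3.2 now gives $\mathbf I\subseteq L$ with $\mathrm{Av}(\mathbf I/D)=\mathrm{tp}(\ell/D)$ for all κ-tuples $D\subseteq\partial X$. Take $y$ from Lemma 6.2.

The set $W=\partial\Xi(n)$ is a base for $\mathbf I$. It is also a base for $y$. Indeed, if $y'\cong_Wy$, choose $\mathbf I'$ with $y'\mathbf I'\cong_Wy\mathbf I$. By Lemma 4.2(a), $y'$ realizes the average of $\mathbf I'$ over each κ-tuple in $Z$. Since $\mathbf I'\cong_Z\mathbf I$, Lemmas 2.3 and 6.1 give $y'\cong_Zy$.

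By Lemma 7.3, increasing κ does not change $y$ up to $\cong_Z$. Hence $y$ is a generic copy of ℓ.

*Extension.* If $\ell^*y$ is $X$-based, then it is a generic copy of $\ell y'$ for some $y'\subseteq N$.

To see this, take a sufficiently large small κ. For a κ-tuple $D\subseteq\partial X$, let $q_D$ be the type over $\ell D$ corresponding to $\mathrm{tp}(y/\ell^*D)$. Choose a small $\nu(\kappa)$-saturated $L\le N$ containing ℓ. Close it, as above, under witnesses $D$ to $\mathrm{Av}(\mathbf I/\ell D)\ne q_D$.

Since $L\cap\partial X$ is small, some $a$ satisfies $\ell a\equiv_{L\cap\partial X}\ell^*y$. Lemma 3.2 gives a sequence $\mathbf I$ with $\mathrm{Av}(\mathbf I/\ell D)=q_D$ for every $D$. Let $y'\subseteq N$ realize over $\ell\cup\Phi(n)$ the average of a prolongation of $\mathbf I$. Lemma 7.3 shows that $y'$ works.

*(F1).* Let ℓ list the top-level part of a given small set. By (R1), cover its lower part and a base of $\ell^*$. By (R2), we may then assume that the lower part and $\ell^*$ lie in a blueprint Ψ over $X$. Apply the extension property to $y=\Psi(n)$.

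*(F2).* Let $(\Psi,e)$ be a small chart and let $\Psi'\ge\Psi$ be small and closed. By (F2) for $X$ and Lemma 7.1, we may assume that $\Psi'$ is over $X$ and that $e$ is the identity below level $n$. A generic copy of $e\Psi(n)$ is strongly equivalent to $\Psi(n)$ over $\partial\Psi(n)$, hence over $Z$. So $\Psi(n)$ is itself such a copy. Apply the extension property to $y=\Psi'(n)$. ∎

We next remove the size restriction from Lemma 7.2. Forcing is used only to avoid assumptions on cardinal arithmetic.

Call a generic extension *μ-closed* if, in its forcing, descending sequences of length at most $\max(\mu,\theta)$ have lower bounds. Such an extension adds no sequences of that length. The blueprint Φ, types, bases and closedness always refer to the ground model $V$. Only frames may be new. Results 7.2–7.4 remain valid for new frames, with $N\in V$ and charts of size at most $\max(\mu,\theta)$, since every small set or recursion in their proofs belongs to $V$.

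**Theorem 7.5.** *Let $\theta_0\le\mu<\Omega$. In every μ-closed extension, including $V$ itself, every frame satisfies:*

- *$(\mathrm{Cov}_\mu)$ A chart of size at most μ extends to one of size at most μ covering any given set of size at most μ.*
- *$(\mathrm{AP}_\mu)$ Charts of size at most μ have amalgamation.*

*Proof.* We induct on μ. For $\mu<\theta$, use Lemma 7.2 and shrink by Lemma 5.2(b). Now let $\mu\ge\theta$.

*Covering.* Let $(\Psi,e)$ and $\{y_i:i<\mu\}$ be given. Write Ψ as the union of a continuous chain of closed blueprints $\Psi_i$, $i<\mu$, of size at most $|i|+\theta_0$. We build a continuous chain of charts $\Xi_i$ with the same size bounds, and increasing morphisms $\Psi_i\to\Xi_i$.

At a successor step, the induction hypothesis lets us amalgamate $\Xi_i$ with $\Psi_{i+1}$ over $\Psi_i$, and then cover $y_i$. At limits, and at the end, use Lemma 7.2(c). This proves $(\mathrm{Cov}_\mu)$ for all frames in all μ-closed extensions.

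*Amalgamation.* Let Ξ and Ψ be charts of size at most μ in an $m$-frame $\mathcal N$, both extending a chart Υ. For each $n$, fix a model $N_n\in V$ as in Proposition 7.4. Pass to a further μ-closed extension in which $\mathcal N$ and all the $N_n$ have size at most $\mu^+$. It suffices to find an amalgam of size at most μ there, since no new objects of that size have been added.

For $k\ge m$ we construct:

- increasing $k$-frames $\mathcal N^k$ of size at most $\mu^+$;
- increasing charts $(\Xi^k,e_k)$ and $(\Psi,f_k)$ in $\mathcal N^k$, of size at most μ, which agree on Υ and satisfy $\operatorname{ran}f_k\subseteq\operatorname{ran}e_k$.

For $k=m$, take $\mathcal N^m=\mathcal N$ and use covering.

Given stage $k$, use covering and Lemma 7.2(c) to extend $(\Xi^k,e_k)$ along a chain of length $\mu^+$ that exhausts $\mathcal N^k$. Every small set is covered at some stage. The union of the chain therefore identifies $\mathcal N^k$ with a concrete frame $X$, and $e_k$ becomes the identity.

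By Lemma 5.2(a), $f_k:\Psi_{\le k}\to X$ is strong. By Lemma 7.1, it extends to an embedding $g:\Psi\to\Phi$ fixing Υ. Let $\mathcal N^{k+1}$ be the frame given by Proposition 7.4. All small tuples of $\Xi^k(k+1)$ and of $g\Psi(k+1)$ are $X$-based. So the inclusion of $\Xi^k$ and the map $f_{k+1}=g|\Psi_{\le k+1}$ are charts in $\mathcal N^{k+1}$. Extend the first to cover the range of the second. This completes stage $k+1$.

The maps $e_k^{-1}f_k$ cohere to an embedding $\Psi\to\bigcup_k\Xi^k$ over Υ that commutes with the maps to $\mathcal N$. This is the required amalgam. ∎

**Corollary 7.6.** *Let $M\le\Phi(0)$ be θ-saturated, and let $M\le B$ with $|B|<\Omega$. There is a closed Ψ with $\Psi(0)=M$ such that $B$ embeds into $\Psi(1)$ over $M$.*

*Proof.* Apply Proposition 7.4 to the 0-frame $M$, and embed $B$ in $N$ over $M$. By Theorem 7.5, some chart $(\Psi,e)$ covers $M$ and $B$. The map $e$ preserves the $K$-types of small submodels, so it is a $K$-embedding at both levels. Move Ψ so that $e$ is the identity at level 0, and take $e^{-1}|B$. ∎

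## 8. Proof of the Main Theorem

The relation $\downarrow$ depends only on types. It is therefore invariant and closed under equivalence of amalgams. By [LRV19, 8.14], it is stable once it has symmetry, transitivity, existence, uniqueness, the witness property and local character. In each verification we choose Ω above the sizes of the given models.

**Existence and symmetry.** Let $M\in K^*$ and $M\le A,B$, with $A\le\Phi(0)$. Take Ψ and a copy $B^*\le\Psi(1)$ of $B$ from Corollary 7.6. For a small $b\subseteq B$, its copy $b^*$ has a small base $W\subseteq M$. By Lemma 4.3(a),
$$c\equiv_Wc'\ \Longrightarrow\ cb^*\cong c'b^*\qquad(c,c'\subseteq\Phi(0)).\tag{$*$}$$

By saturation and $(*)$, the model $M$ contains specializations of $b^*$ of every small length. Lemma 3.1(a) then shows that $\mathrm{tp}(b^*/a)$ is realized in $M$ for each small $a\subseteq A$. Thus $B^*\downarrow_MA$, which gives existence.

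Now suppose $A\downarrow_MB$. For small $a\subseteq A$, choose $a'\subseteq M$ with $a'\equiv_{bW}a$. Then
$$ab\equiv a'b\equiv a'b^*\equiv ab^*.\tag{$**$}$$
Since $B^*\downarrow_MA$, we get $B\downarrow_MA$. Neither argument required $A$ or $B$ to be saturated.

**Transitivity.** Suppose $A\downarrow_MB$ and $N\downarrow_BC$, where $A,B\le N$. By symmetry, the type of a small tuple of $C$ over a small tuple of $A$ is realized in $B$, and hence in $M$. So $A\downarrow_MC$.

**Uniqueness.** Let $M,A,B\in K^*$ with $A\downarrow_MB$. It suffices to show that $B\equiv_AB^*$.

Extend $B$ to a model $B'$ so that the isomorphism $B^*\to B$ extends to an isomorphism $f:\Psi(1)\to B'$. By existence, place $B'$ independently over $B$ from a model containing $A\cup B$. Transitivity gives $A\downarrow_MB'$.

Apply Corollary 7.6 over $A$ to a model containing $A\cup B'$. We may thus assume that $B'\le\Phi(1)$ and that its small tuples are $A$-based. For each small $x\subseteq\Psi(1)$, equation $(**)$ and Lemma 7.3 give $x\cong_{\Phi(0)}f(x)$. Since Ψ is closed, Lemma 5.2(a) shows that $f$ is strong over $\Phi(0)$. In particular, $B\equiv_AB^*$.

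**Witness property.** Independence is determined by small subsets, by definition.

**Local character.** Let $M,N_1\le N$ in $K^*$. Build increasing chains $M^i\le M$ and $N^i\le N$ in $K^*$, for $i<\theta^+$, of size at most $(|N_1|+2)^\theta$, with $N_1\cup M^i\subseteq N^i$. Require $M^{i+1}$ to realize the type of each small tuple of $M$ over each small subset of $N^i$. The unions $M_0$ and $N'$ satisfy $M\downarrow_{M_0}N'$. By symmetry this is local character. Part (1) is proved.

**Tameness and stability.** By Corollary 7.6, every type of small length over $M\in K^*$ is realized by an $M$-based tuple $x\subseteq\Phi(1)$. Part (2) follows from Lemma 7.3.

Such a type is determined by a small base $W\subseteq M$ and the strong type of $xW$. So there are at most $(|M|+2)^\theta$ of them. Every model of size $\rho=\rho^\theta$ extends to a member of $K^*$ of the same size. This proves (3). ∎

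## 9. Amalgamation cannot be omitted

Let $K$ be the class of directed multigraphs with no loops and no pair of oppositely directed edges. Present them with a vertex sort, an edge sort, and source and target functions. Order them by substructure. This is an AEC, and the type of a tuple is determined by the substructure it generates.

The class $K$ does not have the order property. Given a long sequence of tuples, close each under source and target. Pass to an infinite subsequence on which the isomorphism type and the pattern of equalities between earlier and later tuples are constant. If $a_i(\xi)=a_j(\eta)$ for all $i<j$, then both coordinates are constant after the first term. So the pattern is symmetric, and $a_1a_2\equiv a_2a_1$.

Suppose that a cofinal sub-μ-AEC had a stable independence relation. It would have amalgamation, and its models would contain arbitrarily long transitive tournaments. A pair joined by a forward edge cannot be identified in an amalgam with a pair joined by a backward edge. The subclass would therefore have the order property, contrary to [LRV19, 9.9].

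Thus the conclusion of the Main Theorem fails for this class. The example also shows that, when amalgamation is not assumed, [LRV19, 10.1 and 10.3] need a stronger hypothesis than failure of the order property in $K$ itself.

## References

- [Bal09] J. Baldwin, *Categoricity*, University Lecture Series 50, AMS, 2009.
- [BG17] W. Boney and R. Grossberg, Forking in short and tame abstract elementary classes, *Ann. Pure Appl. Logic* 168 (2017). arXiv:1306.6562.
- [LRV19] M. Lieberman, J. Rosický and S. Vasey, Forking independence from the categorical point of view, *Adv. Math.* 346 (2019). arXiv:1801.09001.
- [LRV22] M. Lieberman, J. Rosický and S. Vasey, Induced and higher-dimensional stable independence, *Ann. Pure Appl. Logic* 173 (2022). arXiv:2011.13962.
- [MS90] M. Makkai and S. Shelah, Categoricity of theories in $L_{\kappa\omega}$, with κ a compact cardinal, *Ann. Pure Appl. Logic* 47 (1990).
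- [OAI26] OpenAI, Eventual categoricity for abstract elementary classes, preprint, September 2026, github.com/openai/math.
- [She83] S. Shelah, Classification theory for non-elementary classes I, Part B, *Israel J. Math.* 46 (1983).
- [She09] S. Shelah, *Classification Theory for Abstract Elementary Classes*, vol. 2, College Publications, 2009.
- [Vas16a] S. Vasey, Infinitary stability theory, *Arch. Math. Logic* 55 (2016). arXiv:1412.3313.
- [Vas16b] S. Vasey, Building independence relations in abstract elementary classes, *Ann. Pure Appl. Logic* 167 (2016). arXiv:1503.01366.
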